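\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mfK}{\mathfrak{K}}
\newcommand{\mass}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}

\title{Rough Geometric Integration on a Fixed Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
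\noindent We give short, self-contained proofs of the multiplication, pullback and Stokes theorems of Chandra and Singh for distributional $k$-forms, and of their simplicial sewing lemma. The proofs approximate functions and maps on one dyadic grid of the ambient space. They also show that these forms pull back under all Lipschitz maps with no loss of regularity.
\end{abstract}

\tableofcontents

\section{Introduction}

Chandra and Singh \cite{CS24} developed a calculus for spaces $\Omega^k_{\alpha,\beta}$ of rough differential forms. Such a form $A$ is an additive function of oriented $k$-simplices. It is of order $r^{k-1+\alpha}$ on a simplex of diameter $r$, and of order $r^{k+\beta}$ on the boundary of a $(k+1)$-simplex of diameter $r$. In \cite{CS24}, the product $f\cdot A$ and the pullback $F^*A$ are built from Riemann sums along a recursive subdivision of each simplex. Much of the work goes into controlling the shapes of the pieces and proving that the limit is additive.

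In this article we instead fix a dyadic grid in the ambient space, and replace $f$ by a step function $f_n$ and $F$ by a piecewise affine map $F_n$. The objects $f_n\cdot A$ and $F_n^*A$ are given by finite sums and are \emph{exactly} additive, so their limits are additive too. Convergence follows by counting the grid cells that a simplex meets. The shapes of the pieces never enter.

\subsection{Main results}

We prove all three theorems of \cite{CS24}, as well as the sewing lemma on which they rest there.
\begin{itemize}
\item \emph{Multiplication} (Theorem~\ref{thm:product}, cf.\ \cite[Thm.~4.1]{CS24}). If $\alpha+\gamma>1$, the product is a bounded bilinear map $C^\gamma\times\Omega^k_{\alpha,\beta}\to\Omega^k_{\alpha,(\alpha+\gamma-1)\wedge\beta}$.
\item \emph{Pullback} (Theorem~\ref{thm:pullback}, cf.\ \cite[Thm.~5.1]{CS24}). For all $\alpha,\beta>0$, pullback by a Lipschitz map preserves $\Omega^k_{\alpha,\beta}$. It respects compositions and products, and depends continuously on the map. In \cite{CS24} one needs $F\in C^{1,\eta}$ and $\alpha>1/(1+\eta)$, and $\beta$ drops to $(\alpha(1+\eta)-1)\wedge\beta$. Under those hypotheses the two pullbacks coincide.
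\item \emph{Stokes' theorem} (Theorem~\ref{thm:stokes}, cf.\ \cite[Thm.~5.2]{CS24}). It holds on compact oriented $C^1$ manifolds with boundary, for all $\alpha,\beta>0$.
\item \emph{Simplicial sewing} (Proposition~\ref{prop:sewing}, cf.\ \cite[Prop.~2.19]{CS24}). The results above no longer need it, but the same grid reduces it to a single inequality.
\end{itemize}
No result of \cite{CS24} is assumed. We use elementary facts on polyhedral chains and, once in the proof of Stokes' theorem, the Brouwer degree. We do not revisit the embedding into distributions or the Kolmogorov criterion of \cite{CS24}, which are independent of these theorems.

\subsection{Relationship to past work}

\begin{itemize}
\item The proofs in \cite{CS24} use strongly regular methods of subdivision, whose existence comes from \cite{EG00}, and a comparison between such methods. They also use Whitney decompositions, a generalised flat norm, and seminorms on maps derived from that norm. Here Lemmas~\ref{lem:count} and~\ref{lem:homotopy} replace all of this. The triangulation we use also underlies \cite{EG00}. The difference is that we keep it fixed instead of transplanting it into each simplex.

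\item Besides the definitions, we take from \cite{CS24} the statement of Lemma~\ref{lem:diam}, the short estimate of $\partial(f\cdot A)$, the Taylor expansion behind Theorem~\ref{thm:pullback}(iv), and the use of common refinements in Section~\ref{sec:sewing}.

\item Defining the Lipschitz image of a chain by piecewise affine approximation and a homotopy formula is Whitney's idea \cite[Ch.~X]{Whi57}. Z\"ust \cite{Zus19} sums such homotopies over dyadic scales to push currents forward by H\"older maps. Section~\ref{sec:approx} adapts these ideas to forms which are defined only on polyhedra and are not bounded by mass. Summation over scales is also the basis of Young integration and sewing \cite{You36,Gub04,FP06} and of their higher-dimensional versions \cite{Zus11,ST21,AST24}.

\item Bouafia \cite{Bou24,Bou25} has a parallel theory of fractional charges, surveyed in \cite{Bou26}. Charges act on all normal currents by definition, so they pull back under Lipschitz maps by duality. Their products are built in \cite{Bou24} from a Littlewood--Paley decomposition. The relation between charges and the spaces of \cite{CS24} is left open in \cite{Bou25}, and we do not use that theory.
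\end{itemize}

\subsection{Outline of the article}

Section~\ref{sec:prelim} describes the grid and proves the counting lemma. Section~\ref{sec:forms} recalls the spaces $\Omega^k_{\alpha,\beta}$. Section~\ref{sec:product} treats products, and Section~\ref{sec:pullback} treats pullbacks and Stokes' theorem. Section~\ref{sec:sewing}, on sewing, can be read directly after Section~\ref{sec:forms}.

\paragraph{Notation:}
We use the Euclidean norm and write $a\wedge b=\min\{a,b\}$. Constants in $\lesssim$, and in the phrase ``boundedly many'', depend only on the dimensions, the exponents and, where one is present, the Lipschitz bound $L$. The space $C^\gamma$ consists of bounded $\gamma$-H\"older functions, which for $\gamma=1$ means Lipschitz. A $C^1$ manifold or diffeomorphism is continuously differentiable as usual. Maps in $C^{1,\eta}$ have derivative in $C^\eta$.

\section{Preliminary geometric notions}\label{sec:prelim}

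\subsection{Simplices and chains}

A \emph{subdivision} $\K$ of an oriented $k$-simplex or convex $k$-polytope is a finite family of $k$-simplices which have the same orientation as it, have it as their union, and overlap only in $\Vol^k$-null sets. Any two subdivisions have a common refinement. A sequence of subdivisions $(\K^j)_j$ is \emph{regular} if $\sum_{\tau\in\K^j}\diam(\tau)^p\to0$ for every $p>k$.

A \emph{$k$-chain} is an integer combination of oriented $k$-simplices $[v_0,\dots,v_k]$. Reversing an orientation changes the sign, a simplex equals the sum of any of its subdivisions, and degenerate simplices are zero. An oriented convex polytope defines a chain through any subdivision. We write $\partial$ for the boundary operator. These are the usual polyhedral chains \cite[Ch.~V]{Whi57}.

For any map $F$ put $F_*[v_0,\dots,v_k]=[F(v_0),\dots,F(v_k)]$. Call $F$ \emph{piecewise affine} if every simplex $\sigma$ has a subdivision $\K$ on each element of which $F$ is affine. Then
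\[
F_\#\sigma:=\sum_{\tau\in\K}F_*\tau
\]
does not depend on $\K$ and defines a map on chains. It satisfies $\partial F_\#=F_\#\partial$ and $(G\circ F)_\#=G_\#F_\#$, since these identities hold for affine maps.

\subsection{The grid}

For $n\geq0$, the hyperplanes $x_i\in2^{-n}\Z$ and $x_i-x_j\in2^{-n}\Z$, $i\neq j$, cut $\R^m$ into the simplices
\[
2^{-n}\big(z+\{0\le x_{\pi(1)}\le\dots\le x_{\pi(m)}\le1\}\big),\qquad z\in\Z^m,\quad \pi\text{ a permutation}.
\]
This is the Freudenthal--Kuhn triangulation \cite{Fre42,Kuh60}, which we denote by $\G_n$. Its simplices have diameter $\sqrt m\,2^{-n}$, and $\G_{n+1}$ refines $\G_n$. For $t\in2^{-n}\Z$, the grid of $\R\times\R^m$ induces that of $\R^m$ on $\{t\}\times\R^m$.

Call a subdivision \emph{$n$-adapted} if each of its elements lies in a simplex of $\G_n$. Let $P$ be a simplex, or the product of an interval and a simplex. Cut $P$ along those grid hyperplanes which do not contain it, and subdivide each resulting cell barycentrically. This gives an $n$-adapted subdivision $\K_n(P)$. A cell has the form $P\cap S$ with $S\in\G_n$, so it has boundedly many faces and contributes boundedly many simplices. Consequently,
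\begin{equation}\label{eq:local}
\text{a ball of radius $\lesssim2^{-n}$ meets boundedly many elements of $\K_n(P)$.}
\end{equation}

For $k\geq1$, let $h_\sigma$ be the smallest height of the $k$-simplex $\sigma$. We write $b_\sigma$ for its barycentre.

\begin{lemma}\label{lem:count}
Let $\sigma$ be a $k$-simplex and $\eps=2^{-n}$.
\begin{enumerate}
\item[(i)] If $\diam(\sigma)\le r$ and $\eps\le r$, then $|\K_n(\sigma)|+|\K_n([0,\eps]\times\sigma)|\lesssim(r/\eps)^k$.
\item[(ii)] If $k\geq1$ and $\eps\le h_\sigma$, then $|\K_n(\sigma)|\lesssim\eps^{-k}\Vol^k(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a maximal $\eps$-separated subset of $\sigma$. Both $\sigma$ and $[0,\eps]\times\sigma$ are covered by $|Y|$ balls of radius $2\eps$, so by \eqref{eq:local} both subdivisions have $\lesssim|Y|$ elements. Let $U$ be the $\eps$-neighbourhood of $\sigma$ in its $k$-plane. The $k$-balls of radius $\eps/2$ around the points of $Y$ are disjoint and lie in $U$, so $|Y|\lesssim\eps^{-k}\Vol^k(U)$.

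In case (i), $U$ lies in a ball of radius $2r$. In case (ii), put the origin at $b_\sigma$. Then $\sigma$ contains the $k$-ball of radius $h_\sigma/(k+1)$ around the origin, and so $U\subset\sigma+(k+1)\sigma=(k+2)\sigma$.
\end{proof}

\section{Distributional \texorpdfstring{$k$}{k}-forms}\label{sec:forms}

A \emph{$k$-cochain} is an additive real function $A$ on $k$-chains. We set $\partial A(\omega)=A(\partial\omega)$. The space $\Omega^k$ consists of the cochains for which $A[v_0,\dots,v_k]$ is a Borel function of the vertices. For $k\geq1$ and $\alpha\in(0,1]$, the $\alpha$-mass of a $k$-simplex is
\[
\mass_\alpha(\sigma):=h_\sigma^\alpha\max_{\tau\text{ a facet of }\sigma}\Vol^{k-1}(\tau)=k\Vol^k(\sigma)\,h_\sigma^{\alpha-1}.
\]
One also sets $\mass_0=1$ and $\mass_\infty=0$.

\begin{definition}[\cite{CS24}]
For $\mfK\subset\R^d$, let $\|A\|_{\alpha;\mfK}$ be the infimum of all $C\geq0$ such that $|A(\sigma)|\le C\,\mass_\alpha(\sigma)$ whenever $\sigma\subset\mfK$ and $\diam(\sigma)\le1$. We omit $\mfK$ when it is $\R^d$. Put
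\[
\|A\|_{\alpha,\beta}:=\|A\|_\alpha+\|\partial A\|_\beta,\qquad
\Omega^k_{\alpha,\beta}:=\{A\in\Omega^k:\|A\|_{\alpha,\beta}<\infty\}.
\]
\end{definition}

These norms increase with the exponents. For $k=0$, one reads $\|A\|_\alpha$ as the supremum norm, so that $\Omega^0_{\alpha,\beta}=C^\beta$ for $\beta\in(0,1]$. Theorems~\ref{thm:product} and~\ref{thm:pullback} then reduce to elementary facts on products and compositions of functions, so we take $k\geq1$ in their proofs and in this section.

\begin{lemma}\label{lem:diam}
Let $\alpha\in(0,1]$ and $R\geq1$. For $k$-cochains $A$, the norm $\|A\|_{\alpha;\mfK}$ is comparable to
\[
N:=\sup\big\{|A(\sigma)|\diam(\sigma)^{-(k-1+\alpha)}:\sigma\subset\mfK,\ \diam(\sigma)\le R\big\},
\]
with constants which depend on $R$ but not on $\mfK$.
\end{lemma}

\begin{proof}
A simplex of diameter at most $R$ splits into $\lesssim_R1$ simplices of diameter at most $1$, so we may take $R=1$. Then $N\le\|A\|_{\alpha;\mfK}$ because $\mass_\alpha(\sigma)\le\diam(\sigma)^{k-1+\alpha}$. Conversely, choose $\eps=2^{-n}\in(h_\sigma/2,h_\sigma]$. Summing over $\K_n(\sigma)$ and using Lemma~\ref{lem:count}(ii) gives
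\[
|A(\sigma)|\lesssim\eps^{-k}\Vol^k(\sigma)\cdot N\eps^{k-1+\alpha}\lesssim N\,\mass_\alpha(\sigma).\qedhere
\]
\end{proof}

From now on we estimate cochains in terms of diameters, usually without citing this lemma. A \emph{germ} is any real function $\Xi$ of oriented $k$-simplices. We write $\Xi(\K)=\sum_{\tau\in\K}\Xi(\tau)$. We write $B\approx\Xi$ if there are $C$ and $p>k$ such that $|B(\sigma)-\Xi(\sigma)|\le C\diam(\sigma)^p$ whenever $\diam(\sigma)\le1$.

\begin{lemma}\label{lem:riemann}
If $B$ is a cochain and $B\approx\Xi$, then $\Xi(\K^j)\to B(\sigma)$ along every regular sequence of subdivisions of $\sigma$. In particular, $\Xi$ determines $B$, and $B$ is Borel if $\Xi$ is.
\end{lemma}

\begin{proof}
By additivity, $|B(\sigma)-\Xi(\K^j)|\le C\sum_{\tau\in\K^j}\diam(\tau)^p\to0$. For a fixed $k$-simplex $\Delta$, the sequence $\K_n(\Delta)$ is regular by Lemma~\ref{lem:count}(i). Its affine image in $\sigma$ is a regular sequence whose vertices depend linearly on those of $\sigma$. This gives the last two claims.
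\end{proof}

\section{Multiplication with H\"older functions}\label{sec:product}

For each simplex $\sigma$, let $\mu_\sigma$ be a probability measure on $\sigma$ which does not depend on the orientation.

\begin{theorem}\label{thm:product}
Let $\alpha,\gamma\in(0,1]$ with $\alpha+\gamma>1$, and let $\beta\in[0,1]\cup\{\infty\}$. For $f\in C^\gamma$ and $A\in\Omega^k_{\alpha,\beta}$ there is a unique $f\cdot A\in\Omega^k$ such that
\begin{equation}\label{eq:product}
|(f\cdot A)(\sigma)-f(x)A(\sigma)|\lesssim\|f\|_{C^\gamma}\|A\|_\alpha\diam(\sigma)^{k-1+\alpha+\gamma}
\end{equation}
whenever $x\in\sigma$ and $\diam(\sigma)\le1$. For every choice of $\mu$ and every regular sequence of subdivisions of $\sigma$,
\[
(f\cdot A)(\sigma)=\lim_{j\to\infty}\sum_{\tau\in\K^j}\mu_\tau(f)A(\tau).
\]
The product is bilinear, $g\cdot(f\cdot A)=(gf)\cdot A$ for $g\in C^\gamma$, and
\begin{equation}\label{eq:productnorms}
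\|f\cdot A\|_\alpha\lesssim\|f\|_{C^\gamma}\|A\|_\alpha,\qquad
\|\partial(f\cdot A)\|_{(\alpha+\gamma-1)\wedge\beta}\lesssim\|f\|_{C^\gamma}\|A\|_{\alpha,\beta}.
\end{equation}
\end{theorem}

\begin{proof}
Normalise $\|f\|_{C^\gamma}=\|A\|_\alpha=1$. Let $f_n(x)=f(2^{-n}\lfloor2^nx\rfloor)$, with integer parts taken coordinatewise. Then $|f_n-f|\lesssim2^{-n\gamma}$, and $f_n$ is constant on the relative interior of any simplex contained in a simplex of $\G_n$. Set
\[
B_n(\sigma):=\sum_{\tau\in\K}f_n(b_\tau)A(\tau),\qquad\K\text{ an $n$-adapted subdivision of }\sigma.
\]
Refining $\K$ leaves the sum unchanged. Hence $B_n$ is well defined and is a cochain.

Let $r=\diam(\sigma)\le1$ and $2^{-n}\le r$. Computing both $B_n$ and $B_{n+1}$ on $\K_{n+1}(\sigma)$, we obtain from Lemma~\ref{lem:count}(i) that
\begin{equation}\label{eq:step}
|B_{n+1}(\sigma)-B_n(\sigma)|\lesssim(2^nr)^k\,2^{-n\gamma}\,2^{-n(k-1+\alpha)}=r^k2^{-n(\alpha+\gamma-1)}.
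\end{equation}
So $B_n$ converges to a cochain $f\cdot A$. If $r/2<2^{-n}\le r$, then $\K_n(\sigma)$ has boundedly many elements, and
\[
|B_n(\sigma)-f(x)A(\sigma)|\le\sum_{\tau\in\K_n(\sigma)}|f_n(b_\tau)-f(x)|\,|A(\tau)|\lesssim r^{k-1+\alpha+\gamma}.
\]
Summing \eqref{eq:step} from this $n$ onwards proves \eqref{eq:product}.

Averaging \eqref{eq:product} over $x$ shows that $f\cdot A\approx\Xi_\mu$, where $\Xi_\mu(\sigma)=\mu_\sigma(f)A(\sigma)$. Lemma~\ref{lem:riemann} now gives uniqueness, the Riemann sums and bilinearity. It also gives measurability, on taking $\mu_\sigma=\delta_{b_\sigma}$. The cochains $g\cdot(f\cdot A)$ and $(gf)\cdot A$ are equal because both are $\approx g(b_\sigma)f(b_\sigma)A(\sigma)$.

The first bound in \eqref{eq:productnorms} follows from \eqref{eq:product} and Lemma~\ref{lem:diam}. It implies the second when $\beta=0$, and the case $\beta=\infty$ follows from the case $\beta=1$. For $\beta\in(0,1]$, let $\omega$ be a $(k+1)$-simplex of diameter $r\le1$ and let $x\in\omega$. Apply \eqref{eq:product} to each facet of $\omega$. Since $f$ oscillates by at most $r^\gamma$ on $\omega$,
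\[
|(f\cdot A)(\partial\omega)|\lesssim|f(x)A(\partial\omega)|+r^{k-1+\alpha+\gamma}\le\|\partial A\|_\beta\,r^{k+\beta}+r^{k+(\alpha+\gamma-1)}.
\]
Lemma~\ref{lem:diam} in degree $k+1$ completes the proof.
\end{proof}

\begin{remark}
The statement in \cite{CS24} is phrased through the germ $\Xi_\mu$. For $r=\diam(\sigma)\le1$ we have $|\Xi_\mu(\sigma)|\lesssim r^{k-1+\alpha}$. Subtracting the cochain $f\cdot A$ and using \eqref{eq:product} gives $|\Xi_\mu(\sigma)-\Xi_\mu(\K)|\lesssim|\K|\,r^{k-1+\alpha+\gamma}$ for every subdivision $\K$ of $\sigma$. So $\Xi_\mu$ satisfies the hypotheses of Proposition~\ref{prop:sewing}, and $f\cdot A=\mathcal I\Xi_\mu$ by Lemma~\ref{lem:riemann}.
\end{remark}

\section{Pullback and Stokes' theorem}\label{sec:pullback}

Let $F:\R^m\to\R^d$ be $L$-Lipschitz. Let $F_n$ be the map which agrees with $F$ on $2^{-n}\Z^m$ and is affine on each simplex of $\G_n$. Each partial derivative of $F_n$ is a difference quotient of $F$. Hence $F_n$ is $\sqrt mL$-Lipschitz, and $|F_n-F|\le\sqrt mL\,2^{-n}$. We define
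\begin{equation}\label{eq:pullback}
F^*A(\sigma):=\lim_{n\to\infty}A(F_{n\#}\sigma).
\end{equation}

\begin{theorem}\label{thm:pullback}
Let $\alpha,\beta\in(0,1]$, $A\in\Omega^k_{\alpha,\beta}$, and let $F$ be $L$-Lipschitz.
\begin{enumerate}
\item[(i)] The limit \eqref{eq:pullback} exists and defines an element of $\Omega^k_{\alpha,\beta}$, linear in $A$. Moreover, $\partial F^*A=F^*\partial A$ and $\|F^*A\|_{\alpha,\beta}\lesssim\|A\|_{\alpha,\beta}$.
\item[(ii)] Let $\tilde\alpha\in(0,\alpha)$, $\tilde\beta\in(0,\beta)$ and $\kappa=(\alpha-\tilde\alpha)\wedge(\beta-\tilde\beta)$. If $G:\R^m\to\R^d$ is also $L$-Lipschitz, then
\[
\|F^*A-G^*A\|_{\tilde\alpha,\tilde\beta}\lesssim\|A\|_{\alpha,\beta}\|F-G\|_{L^\infty}^\kappa.
\]
\item[(iii)] For Lipschitz $G:\R^\ell\to\R^m$ one has $G^*(F^*A)=(F\circ G)^*A$. For $\phi\in C^\gamma$ with $\gamma\in(1-\alpha,1]$ one has $F^*(\phi\cdot A)=(\phi\circ F)\cdot F^*A$.
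\item[(iv)] If $F\in C^{1,\eta}$ and $\alpha>1/(1+\eta)$, then $F^*A(\sigma)=\lim_j\sum_{\tau\in\K^j}A(F_*\tau)$ along every regular sequence of subdivisions of $\sigma$.
\end{enumerate}
\end{theorem}

The limit in (iv) is the definition of the pullback in \cite{CS24}. Parts (i) and (ii) give the continuity of $(F,A)\mapsto F^*A$ from $C^{1,\eta}\times\Omega^k_{\alpha,\beta}$ to $\Omega^k_{\tilde\alpha,\tilde\beta}$. The case $\beta=\infty$, that is $\partial A=0$, follows from the case $\beta=1$ because $F^*$ commutes with $\partial$. Thus the theorem contains \cite[Thm.~5.1]{CS24}.

It also allows forms and their integrals to be defined on manifolds through charts, as we spell out in Section~\ref{sec:manifolds}.

\begin{theorem}\label{thm:stokes}
Let $M$ be a compact oriented $C^1$ manifold with boundary, of dimension $k+1$. If $\alpha,\beta>0$ and $A\in\Omega^k_{\alpha,\beta}(M)$, then
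\[
\int_M\partial A=\int_{\partial M}A.
\]
\end{theorem}

\subsection{Piecewise affine approximation}\label{sec:approx}

In this subsection, $\alpha,\beta\in(0,1]$ and $A$ is a $k$-cochain with $\|A\|_{\alpha,\beta}<\infty$, not assumed to be Borel. The maps $F,G:\R^m\to\R^d$ are $L$-Lipschitz with values in a convex set $\mfK$, which is $\R^d$ unless we say otherwise. We fix a $k$-simplex $\sigma\subset\R^m$ of diameter $r\le1$ and put
\[
E(s):=\|A\|_{\alpha;\mfK}\,r^{k-1}s^\alpha+\|\partial A\|_{\beta;\mfK}\,r^ks^\beta.
\]

\begin{lemma}\label{lem:homotopy}
Let $\eps=2^{-n}\le r$. If $F$ and $G$ are affine on each simplex of $\G_n$ and $|F-G|\lesssim\eps$ on $\sigma$, then $|A(G_\#\sigma)-A(F_\#\sigma)|\lesssim E(\eps)$.
\end{lemma}

\begin{proof}
Put $I=[0,\eps]$. Let $H:I\times\R^m\to\mfK$ be affine on each simplex of the grid $\G_n$ of $\R^{1+m}$ in this slab, with $H(0,z)=F(z)$ and $H(\eps,z)=G(z)$ for $z\in\eps\Z^m$. Then $H(0,\cdot)=F$ and $H(\eps,\cdot)=G$. Applying $A\circ H_\#$ to the identity $\partial(I\times\sigma)=\{\eps\}\times\sigma-\{0\}\times\sigma-I\times\partial\sigma$ gives
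\[
A(G_\#\sigma)-A(F_\#\sigma)=A\big(H_\#(I\times\partial\sigma)\big)+\partial A\big(H_\#(I\times\sigma)\big).
\]
If a grid simplex in the slab contains a point $(t,x)$ with $x\in\sigma$, then $H$ maps its vertices, and hence all of it, to within distance $\lesssim\eps$ of $F(x)$. By Lemma~\ref{lem:count}(i), the two chains on the right are therefore sums of $\lesssim(r/\eps)^{k-1}$ and $\lesssim(r/\eps)^k$ simplices respectively, all in $\mfK$ and of diameter $\lesssim\eps$. So the right-hand side is bounded by a multiple of
\[
(r/\eps)^{k-1}\|A\|_{\alpha;\mfK}\,\eps^{k-1+\alpha}+(r/\eps)^k\|\partial A\|_{\beta;\mfK}\,\eps^{k+\beta}=E(\eps).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:stability}
The limit \eqref{eq:pullback} exists and is a cochain. With $\delta=\sup_\sigma|F-G|$,
\begin{equation}\label{eq:stability}
|F^*A(\sigma)|\lesssim E(r),\qquad|F^*A(\sigma)-G^*A(\sigma)|\lesssim E(\delta\wedge r).
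\end{equation}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:homotopy} to $F_n$ and $F_{n+1}$ on $\G_{n+1}$, and sum the two geometric series. This shows that the cochains $A\circ F_{n\#}$ converge, and that
\begin{equation}\label{eq:rate}
|F^*A(\sigma)-A(F_{n\#}\sigma)|\lesssim E(2^{-n})\qquad\text{for }2^{-n}\le r.
\end{equation}
If $r/2<2^{-n}\le r$, then $F_{n\#}\sigma$ is a sum of boundedly many simplices in $\mfK$ of diameter $\lesssim r$. This proves the first bound, and with it the second when $\delta\geq r$.

If $\delta<s\le r$, choose $2^{-n}\in(s/2,s]$. Then $|F_n-G_n|\lesssim2^{-n}$ on $\sigma$. Lemma~\ref{lem:homotopy} for $F_n,G_n$ and \eqref{eq:rate} for $F,G$ give $|F^*A(\sigma)-G^*A(\sigma)|\lesssim E(s)$. Now let $s\downarrow\delta$.
\end{proof}

We record three consequences.
\begin{enumerate}
\item[(a)] Taking $\delta=0$, we see that $F^*A(\sigma)$ depends on $F$ only through $F|_\sigma$. We may therefore precompose $F$ with the nearest-point projection onto $\sigma$. So only the restriction of $A$ to $\conv F(\sigma)$ matters, and the first bound in \eqref{eq:stability} holds with $\mfK=\conv F(\sigma)$.
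\item[(b)] If $F$ is affine, then $F_n=F$. By (a) and additivity, $F^*A=A\circ F_\#$ for every piecewise affine Lipschitz map $F$.
\item[(c)] If $\{v_0,\dots,v_k\}$ and $\{w_0,\dots,w_k\}$ have diameter at most $Lr$, then
\[
|A[v_0,\dots,v_k]-A[w_0,\dots,w_k]|\lesssim E\big(\max_i|v_i-w_i|\big).
\]
Indeed, apply \eqref{eq:stability} and (b) to the two affine maps which send the vertices of an equilateral simplex of diameter $r$ in $\R^k$ to the $v_i$ and to the $w_i$. In particular, $A$ is continuous in the vertices, and hence Borel.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:pullback}]
(i) Proposition~\ref{prop:stability} applies to $A$. It also applies to $\partial A$, for which $E(s)$ becomes $\|\partial A\|_\beta\,r^ks^\beta$ because $\partial\partial A=0$. Since $F_{n\#}$ commutes with $\partial$, so does $F^*$. The first bound in \eqref{eq:stability} and Lemma~\ref{lem:diam} give $\|F^*A\|_\alpha\lesssim\|A\|_{\alpha,\beta}$ and $\|F^*\partial A\|_\beta\lesssim\|\partial A\|_\beta$. Measurability follows from (c) applied to $F^*A$.

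(ii) For $s=\delta\wedge r$ we have
\[
r^{k-1}s^\alpha\le r^{k-1+\tilde\alpha}\delta^\kappa,\qquad r^ks^\beta\le r^{k+\tilde\beta}\delta^\kappa\le r^{k-1+\tilde\alpha}\delta^\kappa.
\]
Insert these into the second bound in \eqref{eq:stability}, for $A$ and for $\partial A$, and use Lemma~\ref{lem:diam}.

(iii) By (b), $(F_j\circ G_n)^*A(\sigma)=A(F_{j\#}G_{n\#}\sigma)$. Let first $j\to\infty$ and then $n\to\infty$. The right-hand side tends to $G^*(F^*A)(\sigma)$ by definition. The left-hand side tends to $(F\circ G)^*A(\sigma)$ by \eqref{eq:stability}, since the maps converge uniformly with bounded Lipschitz constants.

For the second identity, let the constants depend on $\phi$ and $A$. Put $c=\phi(F(b_\sigma))$, $B=\phi\cdot A-cA$ and $\mfK=\conv F(\sigma)$. We have $\diam(\mfK)\lesssim r$ and $|\phi-c|\lesssim r^\gamma$ on $\mfK$, so \eqref{eq:product} gives $\|B\|_{\alpha;\mfK}\lesssim r^\gamma$. By \eqref{eq:productnorms}, $\|\partial B\|_{\beta'}\lesssim1$ with $\beta'=(\alpha+\gamma-1)\wedge\beta>0$. Hence, by (a),
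\[
|F^*(\phi\cdot A)(\sigma)-\phi(F(b_\sigma))\,F^*A(\sigma)|=|F^*B(\sigma)|\lesssim r^{k-1+\alpha+\gamma}+r^{k+\beta'}.
\]
So $F^*(\phi\cdot A)$ and $(\phi\circ F)\cdot F^*A$ are $\approx$ the same germ, and they are equal by Lemma~\ref{lem:riemann}.

(iv) Let the constants depend on $F$ and $A$. Let $T$ be the first-order Taylor polynomial of $F$ at $b_\sigma$. It is $L$-Lipschitz, and $|F-T|\lesssim r^{1+\eta}$ on $\sigma$. By (b), \eqref{eq:stability} and (c),
\begin{align*}
|F^*A(\sigma)-A(F_*\sigma)|&\le|F^*A(\sigma)-T^*A(\sigma)|+|A(T_*\sigma)-A(F_*\sigma)|\\
&\lesssim E(r^{1+\eta})\lesssim r^{k-1+\alpha(1+\eta)}+r^{k+\beta(1+\eta)}.
\end{align*}
Both exponents exceed $k$, so Lemma~\ref{lem:riemann} applies.
\end{proof}

\subsection{Integration on manifolds}\label{sec:manifolds}

Let $U$ be relatively open in the half-space $\HH=\{x\in\R^m:x_1\le0\}$. A \emph{form on $U$} is a cochain on the simplices in $U$ whose $(\alpha,\beta)$-norm is finite on every compact axis-parallel box $Q\subset U$. The nearest-point projection $p$ onto $Q$ is $1$-Lipschitz and is affine on each of $3^m$ convex regions. By Lemma~\ref{lem:diam}, $A\circ p_\#$ is therefore an element of $\Omega^k_{\alpha,\beta}$ which agrees with $A$ on $Q$. Functions and maps extend from $Q$ by composition with $p$. Products are local by construction, and pullbacks are local by (a). After subdividing simplices into small pieces, both operations and their identities thus carry over to forms on such sets and to locally Lipschitz maps between them.

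An element of $\Omega^k_{\alpha,\beta}(M)$ is a family of forms $A_\psi$, one for each parametrisation $\psi:U\to M$, which correspond under pullback by the transition maps. Restricting each $A_\psi$ to $\partial\HH$ gives a form on $\partial M$.

The support of a form is the complement of the set of points near which it vanishes. If $B$ is an $m$-form with compact support in $U$, put $\int_UB=B(P)$. Here $P\subset U$ is any positively oriented polyhedral neighbourhood of $\supp B$ in $\HH$, and the choice does not matter by additivity.

\begin{lemma}\label{lem:change}
Let $F:U\to V$ be a $C^1$ diffeomorphism between relatively open subsets of $\HH$, whose Jacobian has constant sign $s$. Then $\int_UF^*B=s\int_VB$ for every $m$-form $B$ with compact support in $V$.
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that there are boxes $Q\subset U$ and $Q'\subset V$, with dyadic corners, such that $F(Q)\subset Q'$ and $\supp B\subset F(Q\setminus\Gamma)$. Here $\Gamma$ is the union of the facets of $Q$ which do not lie in $\partial\HH$. Choose a relatively open $W\supset\supp B$ with compact closure in $F(Q\setminus\Gamma)$.

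For large $n$, the straight-line homotopy from $F$ to $F_n$ keeps $\Gamma$ away from $W$, and it keeps $Q\cap\partial\HH$ inside $\partial\HH$. Homotopy invariance of the Brouwer degree gives
\[
\deg(F_n,Q,y)=\deg(F,Q,y)=s\qquad\text{for }y\in W\setminus\partial\HH.
\]
For almost every $y$, the left-hand side is the signed number of preimages of $y$, which is the multiplicity of the $m$-chain $F_{n\#}Q$ at $y$. So $F_{n\#}Q-sQ'$ is a sum of simplices disjoint from $W$, and $B(F_{n\#}Q)=sB(Q')$. Let $n\to\infty$.
\end{proof}

For a form $B$ of top degree on $M$, set
\[
\int_MB:=\sum_is_i\int_{U_i}(\phi_i\cdot B)_{\psi_i}.
\]
Here $(\phi_i)$ is a finite $C^1$ partition of unity subordinate to parametrisations $\psi_i:U_i\to M$ with orientations $s_i=\pm1$. To compare two such partitions, expand both sums over the products $\phi_i\phi_j'$. The terms then agree by Theorem~\ref{thm:product}, Theorem~\ref{thm:pullback}(iii) and Lemma~\ref{lem:change}, so the integral is well defined. In dimension zero it is the signed sum of the values of $B$.

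\begin{proof}[Proof of Theorem~\ref{thm:stokes}]
We have $A=\sum_i\phi_i\cdot A$, and $\phi_i\cdot A\in\Omega^k_{\alpha,\alpha\wedge\beta}(M)$ by Theorem~\ref{thm:product} with $\gamma=1$. By linearity, we may therefore assume that $A$ is supported in the image of one parametrisation $\psi$, of orientation $s$, and that $\supp A_\psi\subset Q\setminus\Gamma$ for a box $Q$, with $\Gamma$ as above. Then $A_\psi$ vanishes on $\Gamma$. Giving $Q\cap\partial\HH$ the boundary orientation, we find
\[
\int_M\partial A=s\,A_\psi(\partial Q)=s\,A_\psi(Q\cap\partial\HH)=\int_{\partial M}A.\qedhere
\]
\end{proof}

\section{The simplicial sewing lemma}\label{sec:sewing}

\begin{prop}\label{prop:sewing}
Let $0<\eta\le k<\gamma$ and $\mfK\subset\R^d$. Let $\Xi$ be a germ on the $k$-simplices in $\mfK$ with $\Xi(-\sigma)=-\Xi(\sigma)$. Suppose that
\[
|\Xi(\sigma)|\le C\diam(\sigma)^\eta,\qquad|\Xi(\sigma)-\Xi(\K)|\le D\,|\K|\diam(\sigma)^\gamma
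\]
whenever $\diam(\sigma)\le1$ and $\K$ is a subdivision of $\sigma$. Then there is a unique cochain $\mathcal I\Xi$ on $\mfK$ such that, for $\diam(\sigma)\le1$,
\[
|\mathcal I\Xi(\sigma)-\Xi(\sigma)|\lesssim D\diam(\sigma)^\gamma,\qquad|\mathcal I\Xi(\sigma)|\lesssim(C+D)\diam(\sigma)^\eta.
\]
It is linear in $\Xi$, it is the limit of $\Xi(\K^j)$ along every regular sequence of subdivisions, and it is Borel if $\Xi$ is.\footnote{Measurability of $\Xi$ is left implicit in \cite{CS24}. Some such assumption is needed for the last claim, because $\mathcal I\Xi=\Xi$ when $\Xi$ is additive.}
\end{prop}

\begin{proof}
It suffices to treat simplices $\sigma$ with $r=\diam(\sigma)\le1$, since an additive function of these extends uniquely to all simplices. We claim that every $n$-adapted subdivision $\K$ of $\sigma$ satisfies
\begin{equation}\label{eq:compare}
|\Xi(\K)-\Xi(\K_n(\sigma))|\lesssim D\,|\K|\,2^{-n\gamma}.
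\end{equation}
By \eqref{eq:local}, each element of $\K$ meets boundedly many elements of $\K_n(\sigma)$. Subdividing the $k$-dimensional intersections barycentrically gives a common refinement $\K'$ with $|\K'|\lesssim|\K|$. Applying the hypothesis inside each element of $\K$ and summing gives $|\Xi(\K)-\Xi(\K')|\lesssim D|\K'|2^{-n\gamma}$. The same holds with $\K_n(\sigma)$ in place of $\K$, which proves \eqref{eq:compare}.

Take $\K=\K_{n+1}(\sigma)$ with $2^{-n}\le r$. By Lemma~\ref{lem:count}(i), the right-hand side of \eqref{eq:compare} is $\lesssim Dr^k2^{-n(\gamma-k)}$. So $\mathcal I\Xi(\sigma):=\lim_n\Xi(\K_n(\sigma))$ exists. For $r/2<2^{-n}\le r$ we have $|\K_n(\sigma)|\lesssim1$, and the hypothesis gives $|\Xi(\sigma)-\Xi(\K_n(\sigma))|\lesssim Dr^\gamma$. Summing from this $n$ onwards proves the first estimate, and the second follows from it.

Next let $\mathcal L$ be any subdivision of $\sigma$, and take $\K=\bigcup_{\tau\in\mathcal L}\K_n(\tau)$. Then $|\K|\lesssim|\mathcal L|\,2^{nk}$, so letting $n\to\infty$ in \eqref{eq:compare} gives $\sum_{\tau\in\mathcal L}\mathcal I\Xi(\tau)=\mathcal I\Xi(\sigma)$. As $\mathcal I\Xi$ is also odd, it is a cochain. The remaining claims follow from Lemma~\ref{lem:riemann}.
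\end{proof}

\end{document}
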